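\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Pf{\mathop{\rm Pf}\nolimits}
\newcommand{\q}{\mathbf{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}

\title{Regular multi-breathers and rogue waves of all orders in defocusing
Ablowitz-Ladik systems on a plane-wave background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the defocusing Ablowitz-Ladik system with any number of components on an
arbitrary plane-wave background of norm less than 1. We construct a family of Pfaffian
solutions which contains $N$-breathers, rogue waves of every order and their mixtures.
Using a discrete maximum principle, we prove that they are regular and have norm less
than 1 at all sites and times, whatever their position and phase parameters. We then
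determine exactly which backgrounds support these solutions. Akhmediev breathers exist
if and only if two of the coupled plane waves have different group velocities. Rogue
waves exist if and only if an explicit rational function has a nonreal critical point,
which for two components is a single inequality. We also obtain the large-parameter
patterns of the higher-order rogue waves. In the scalar case we find staggered
Kuznetsov-Ma breathers which can be made regular for every width and every background
amplitude $0<\rho<1$, together with regular $N$-fold superpositions.
\end{abstract}

\section{Introduction}

Breathers and rogue waves describe how a uniform wave train concentrates its energy and
then releases it. In discrete media, such as waveguide arrays, the standard model in
which this process can be followed exactly is the Ablowitz-Ladik (AL) lattice \cite{AL}.
We consider its defocusing $M$-component version \cite{AOT99,TUW99}:
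\begin{equation}\label{IDM}
i\partial_t\q_n+(1-\|\q_n\|^2)(\q_{n+1}+\q_{n-1})=0,\qquad
\q_n=(q_n^{(1)},\dots,q_n^{(M)})^T\in\mathbb C^M,\quad n\in\mathbb Z .
\end{equation}
This is the scalar AL equation for $M=1$, and the integrable discrete Manakov (IDM)
system for $M\ge2$.

Scalar rogue waves are well understood \cite{AASC10,OY14}. In the defocusing regime they
require a background $\rho>1$, and they may blow up in finite time. Such a background
also carries two families of Kuznetsov-Ma (KM) breathers, which are regular for suitable
parameters \cite{WM25}, while a background $\rho<1$ carries dark solitons \cite{ABP07}.
For the IDM system, dark and bright-dark solitons were written as Pfaffians by Ohta
\cite{Ohta09} and by Feng and Ohta \cite{FO17}. Solutions of the focusing system are
studied in \cite{Ank13,LCP26}, and higher-order rogue waves of a different coupled
lattice in \cite{WYM16}.

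Much more is known for the continuous vector nonlinear Schr\"odinger (NLS) equation.
Nonsingular solutions were constructed in \cite{DMKM88}. Plane waves with different
wavenumbers are unstable even in the defocusing regime \cite{FMMW00,AB26}, and the
long-wave part of this instability produces rogue waves \cite{Baronio14}. Multi-breathers
and higher-order rogue waves are given in \cite{LZ17,QLZ22}.

Recently, Coppini and Prinari \cite{CP26} showed that such phenomena occur in
\eqref{IDM} on a background of norm less than 1. For $M=2$ and counter-propagating waves
they found a single Akhmediev breather and a first-order rogue wave, whose regularity is
stated without proof. For $M=1$ they found KM breathers which can be made regular when
they are narrow enough, and a regular example with two breathers. They left open the
case of general wavenumbers, the higher-order rogue waves and their patterns, and an
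analytic description of the existence region.

In the present work we solve these three problems for every $M$. The central result,
Theorem~\ref{T:reg}, is that a whole class of Pfaffian solutions of arbitrary size is
regular and satisfies $\|\q_n(t)\|<1$. In the continuous problem regularity is usually
read off from a positive definite Gram matrix. The lattice solutions are Pfaffians with
no evident sign, and we use a maximum principle instead. Theorems~\ref{T:AB} and
\ref{T:RW} then give necessary and sufficient conditions for the existence of Akhmediev
breathers and of rogue waves. For $M=2$ and wavenumbers $\pm k_0$, with background
amplitudes $\rho_1,\rho_2$, rogue waves of all orders exist when
\begin{equation}\label{counter}
0<4(1-\rho_1^2-\rho_2^2)\tan^2k_0<\big(\rho_1^{2/3}+\rho_2^{2/3}\big)^3 ,
\end{equation}
and there are none otherwise. The Pfaffian entries we start from are those of
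\cite{Ohta09,FO17}, which we extend to coalescing spectral points. To our knowledge,
Theorems~\ref{T:KM}--\ref{T:pat} are new.

The paper is organized as follows. In Sec.~2 we derive the Pfaffian solutions and apply
them to the scalar equation. In Sec.~3 we prove the regularity theorem and treat the
breathers and the rational solutions of the IDM system. Sec.~4 lists some problems that
remain open.

\section{Defocusing AL systems on a small background}

\subsection{Hirota's equations and the spectral function}

Fix amplitudes $\rho_j>0$ and real wavenumbers $k_j$, $j=1,\dots,M$, and set
\[
R=1-\sum_j\rho_j^2>0,\qquad s_j=\sin k_j,\qquad w_j=\rho_j^2\cos^2k_j .
\]
We look for solutions of the form
\begin{equation}\label{ansatz}
q_n^{(j)}=\rho_j\,e^{i(k_jn+2Rt\cos k_j)}\,\frac{g_n^{(j)}}{f_n},\qquad f_n\in\mathbb R .
\end{equation}
Substitution shows that \eqref{IDM} holds wherever $f_{n-1}f_nf_{n+1}\neq0$, provided that
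\begin{gather}
i\big(f_n\partial_tg_n^{(j)}-g_n^{(j)}\partial_tf_n\big)
+R\big(e^{ik_j}g^{(j)}_{n+1}f_{n-1}+e^{-ik_j}g^{(j)}_{n-1}f_{n+1}
-2\cos k_j\,g_n^{(j)}f_n\big)=0,\label{H1}\\
f_n^2-\sum_j\rho_j^2|g_n^{(j)}|^2=Rf_{n+1}f_{n-1}.\label{H2}
\end{gather}
Put $a_0=0$, $c_0=R$, and $a_j=-ie^{ik_j}$, $c_j=\rho_j^2$ for $j\ge1$, so that
$\sum_{j=0}^Mc_j=1$. As in \cite{FO17}, we use the functions
\begin{gather*}
e_n(p)=p^ne^{Rt(1/p-p)},\qquad K(p,p')=\frac{p-p'}{pp'-1},\qquad
\chi_j(p)=\frac{p-a_j}{1-a_jp},\\
\Lambda(p)=\sum_{j=0}^Mc_j\Big(\chi_j(p)+\frac1{\chi_j(p)}\Big).
\end{gather*}
Note that $\chi_0e_n=e_{n+1}$. Direct computation gives
\begin{gather}
\big[\chi_j(p)^{\pm1}\chi_j(p')^{\pm1}-1\big]K(p,p')=\chi_j(p)^{\pm1}-\chi_j(p')^{\pm1},
\label{id1}\\
\big[\Lambda(p)-\Lambda(p')\big]K(p,p')=\sum_{j=0}^Mc_j
\Big(\frac{\chi_j(p)}{\chi_j(p')}+\frac{\chi_j(p')}{\chi_j(p)}\Big)-2 ,\label{id2}
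\end{gather}
where \eqref{id2} follows from \eqref{id1}. In the variable $x=x(p)=(p+1/p)/2$ one has
\begin{equation}\label{F}
\Lambda(p)=2F(x)-2\sum_j\rho_j^2s_j,\qquad F(x)=Rx+\sum_j\frac{w_j}{x-s_j}.
\end{equation}
Up to scaling, $F$ is the spectral function of a plane wave of the continuous vector NLS
equation with wavenumbers $s_j$ and squared amplitudes $w_j/R$ (cf.\ \cite{LZ17}). If
$x=x(p)$ and $y=x(p')$ are distinct, then $\Lambda(p)=\Lambda(p')$ is equivalent to
\begin{equation}\label{pair}
\sum_j\frac{w_j}{(x-s_j)(y-s_j)}=R .
\end{equation}
For $x=y$, Eq.~\eqref{pair} says that $F'(x)=0$.

\subsection{Pfaffian solutions}

By a \emph{functional} $L$ we mean a finite linear combination of values and derivatives
of a holomorphic function $h$ at points of $0<|p|<1$. These points form its support.
A star denotes complex conjugation, and we set $h^\#(p)=h(p^*)^*$ and
$L^*[h]=L[h^\#]^*$. We choose linearly independent functionals $L_1,\dots,L_N$ such that
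\begin{equation}\label{inv}
L_k[\Lambda h]=\sum_{l=1}^NB_{kl}L_l[h]\qquad\text{for all }h,
\end{equation}
with a constant matrix $B$. Since $\Lambda^\#=\Lambda$, the column
$\cL=(L_1,L_1^*,\dots,L_N,L_N^*)^T$ satisfies $\cL[\Lambda h]=\mathcal B\cL[h]$ with a
constant matrix $\mathcal B$. Define the skew-symmetric matrices and Pfaffians
\begin{equation}\label{tau}
A[h]=\cL_p\,\cL^T_{p'}\big[K(p,p')h(p)h(p')\big],\qquad
f_n=i^N\Pf A[e_n],\qquad g_n^{(j)}=i^N\Pf A[\chi_je_n].
\end{equation}
We have $e_n^\#=e_n$, and $\chi_j^\#=1/\chi_j$ for $j\ge1$. Conjugation exchanges $L_k$
and $L_k^*$, so $f_n$ is real and $(g_n^{(j)})^*=i^N\Pf A[\chi_j^{-1}e_n]$.

To verify Hirota's equations, fix $(n,t)$ with $f_n\ne0$ and write
\[
A=A[e_n],\quad \phi=\cL[e_n],\quad \psi_j^\pm=\cL[\chi_j^{\pm1}e_n],\quad
\phi_\pm=\psi_0^\pm,\quad u\wedge v=uv^T-vu^T,\quad\langle u,v\rangle=v^TA^{-1}u .
\]
Then $\Pf(A+u\wedge v)=(1+\langle u,v\rangle)\Pf A$. From \eqref{id1} and the definition
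of $e_n$,
\begin{equation}\label{shift}
A[\chi_j^{\pm1}e_n]=A+\psi_j^\pm\wedge\phi,\qquad
\partial_t\phi=R(\phi_--\phi_+),\qquad\partial_tA=R\,\phi_-\wedge\phi_+ .
\end{equation}
Fix $j\ge1$ and abbreviate $a=a_j$, $\psi=\psi_j^+$, $g=g^{(j)}$. The identity
$a^{\pm1}(p^{\pm1}\chi_j-1)=\chi_j-p^{\pm1}$ gives
$\cL[\chi_je_{n\pm1}]=\phi+a^{\mp1}(\psi-\phi_\pm)$. Applying \eqref{shift} twice, we get
$A[\chi_je_{n\pm1}]=A+a^{\mp1}\psi\wedge\phi_\pm$. Hence
\[
\frac{f_{n\pm1}}{f_n}=1+\langle\phi_\pm,\phi\rangle,\qquad
\frac{g_n}{f_n}=1+\langle\psi,\phi\rangle,\qquad
a^{\pm1}\frac{g_{n\pm1}}{f_n}=a^{\pm1}+\langle\psi,\phi_\pm\rangle ,
\]
and $\partial_t\psi=R[a(\psi-\phi_-)-a^{-1}(\psi-\phi_+)]$. Differentiating
$\langle\psi,\phi\rangle$, with $\partial_tA^{-1}=-A^{-1}(\partial_tA)A^{-1}$, gives
\begin{align*}
R^{-1}\partial_t\langle\psi,\phi\rangle=(a-a^{-1})\big(1+\langle\psi,\phi\rangle\big)
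&-\big(a+\langle\psi,\phi_+\rangle\big)\big(1+\langle\phi_-,\phi\rangle\big)\\
&+\big(a^{-1}+\langle\psi,\phi_-\rangle\big)\big(1+\langle\phi_+,\phi\rangle\big).
\end{align*}
This is \eqref{H1}, because $ia=e^{ik_j}$ and $i/a=-e^{-ik_j}$.

Next, \eqref{id2} and \eqref{inv} give
\begin{equation}\label{syl}
\mathcal BA-A\mathcal B^T=\sum_{j=0}^Mc_j\big(\psi_j^+\psi_j^{-T}+\psi_j^-\psi_j^{+T}\big)
-2\phi\phi^T,\qquad \mathcal B\phi=\sum_{j=0}^Mc_j(\psi_j^++\psi_j^-).
\end{equation}
Let $\zeta=A^{-1}\phi$ and $y_j^\pm=\zeta^T\psi_j^\pm=-\langle\psi_j^\pm,\phi\rangle$, and
note that $\zeta^T\phi=0$. Multiply the first relation by $\zeta^T$ on the left and
$\zeta$ on the right. The left side becomes $2\zeta^T\mathcal B\phi$, so the second
relation yields $\sum c_j(y_j^++y_j^-)=\sum c_jy_j^+y_j^-$. Equivalently,
$\sum_{j=0}^Mc_j(1-y_j^+)(1-y_j^-)=1$, which is \eqref{H2}. We have shown:

\begin{theorem}\label{T:pf}
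Under condition \eqref{inv}, the functions \eqref{tau} satisfy \eqref{H1} and \eqref{H2}
wherever $f_n\ne0$.
\end{theorem}

Schur's identity \cite{Schur} states that
$\Pf\big(\frac{z_k-z_l}{z_k+z_l}\big)=\prod_{k<l}\frac{z_k-z_l}{z_k+z_l}$ for an even
number of variables. With $z=(1-p)/(1+p)$ it turns \eqref{tau} into
\begin{equation}\label{schur}
f_n=L_1\cdots L_N\,L_1^*\cdots L_N^*\Big[\prod_{k,l}iK(p_k,p_l')
\prod_{k<l}K(p_k,p_l)K(p_k',p_l')\prod_ke_n(p_k)e_n(p_k')\Big],
\end{equation}
where $L_k$ acts on $p_k$ and $L_k^*$ on $p_k'$. The same formula with $\chi_je_n$ in
place of $e_n$ gives $g_n^{(j)}$.

The simplest case is $N=1$ and $L_1[h]=h(p')+b\,h(p)$, with $\Lambda(p)=\Lambda(p')$ and
$p\ne p'^*$, $p'\notin\mathbb R$. Up to a constant phase,
\begin{equation}\label{one}
\frac{g_n^{(j)}}{f_n}=
\frac{1+\beta_jE+E^*/\beta_j^*+\Gamma(\beta_j/\beta_j^*)|E|^2}{1+E+E^*+\Gamma|E|^2},\qquad
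\beta_j=\frac{\chi_j(p)}{\chi_j(p')},\qquad
\Gamma=\frac{iK(p,p^*)\,iK(p',p'^*)}{|K(p,p'^*)|^2},
\end{equation}
where $E$ is an arbitrary constant multiple of $e_n(p)/e_n(p')$.

\subsection{Scalar case: staggered KM breathers}

Let $M=1$, $k_1=0$ and $\rho_1=\rho$. For any $k>0$ there is a unique $\tau>0$ such that
$\tau'=\tau+k$ satisfies $R\sinh\tau\sinh\tau'=\rho^2$. The points $p=ie^{-\tau}$ and
$p'=-ie^{-\tau'}$ then satisfy \eqref{pair}, and $p/p'=-e^k$. Using
$\cosh^2\frac{\tau+\tau'}2=\cosh^2\frac k2+\rho^2/R$, we find $\Gamma=-1/\mu^2$, and
\eqref{one} becomes
\begin{equation}\label{KM}
q_n=\rho\,e^{2iRt}\,
\frac{\sinh k(n-n_0)-(-1)^n\mu\cos\big(\sigma(t-t_0)+i\ln\beta\big)}
{\sinh k(n-n_0)-(-1)^n\mu\cos\sigma(t-t_0)} .
\end{equation}
Here $n_0$ and $t_0$ are arbitrary real numbers, and
\[
\mu=\frac{\rho\sinh\frac k2}{\sqrt{\rho^2+R\cosh^2\frac k2}},\qquad
\sigma=2R(\cosh\tau+\cosh\tau'),\qquad\beta=\coth\frac\tau2\coth\frac{\tau'}2 .
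\]
The denominator never vanishes if $\sinh\big(k\,{\rm dist}(n_0,\mathbb Z)\big)>\mu$. Since
$\mu<\sinh\frac k2$, this always holds when $n_0$ is a half-integer. By comparison, the
regularity condition for the unstaggered breather of \cite{CP26} is equivalent to
$R\sinh^4\frac k2>\rho^2\cosh k$, which excludes small $k$.

Now take $N$ such functionals with distinct values of $k$. Order their centers
increasingly, with gaps of at least $D$. At the sites nearest to the $l$-th center,
$|E_m|$ is exponentially large in $D$ for $m<l$ and exponentially small for $m>l$,
uniformly in $t$. By \eqref{schur}, up to a nonvanishing factor,
\[
f_n=1+d_lE_l+(d_lE_l)^*+\Gamma_l|d_lE_l|^2+o(1)\,(1+|E_l|^2),\qquad D\to\infty .
\]
The constant $d_l\neq0$ comes from the factors $K$ linking different breathers, and it
depends only on their order. Choose each center so that $d_lE_l$ corresponds to a
half-integer $n_0$. The leading part is then bounded below in modulus, on the lattice, by
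a fixed positive multiple of $1+|E_l|^2$. Hence $f_n\neq0$ for large $D$, and we obtain:

\begin{theorem}\label{T:KM}
For every $0<\rho<1$ and every $k>0$, the breather \eqref{KM} with half-integer $n_0$ is
regular at all sites and times. For any $N$ distinct values of $k$, the centers can be
chosen so that the $N$-breather solution is regular at all sites and times.
\end{theorem}

\section{IDM system on a small background}

\subsection{Regularity}

For the coupled system no tuning of the centers is needed. Define
\[
\cD=\{p:\ |p|<1,\ \Im p>0,\ \Im\Lambda(p)>0\}.
\]
We call $L_1,\dots,L_N$ \emph{admissible} if they are linearly independent, satisfy
\eqref{inv}, and are supported in $\cD$. In the upper half-disk $\Im x<0$, so by \eqref{F}
a point there belongs to $\cD$ exactly when $\sum w_j/|x-s_j|^2>R$. We shall use the
following test.
\begin{equation}\label{test}
\text{\emph{If $p,p'$ lie in the upper half-disk and satisfy \eqref{pair}, then
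$p,p'\in\cD$.}}
\end{equation}
Indeed, no term of \eqref{pair} is a positive real number, so
$R<\sum w_j/(|x-s_j||y-s_j|)$. By the Cauchy-Schwarz inequality one of the two points is
in $\cD$, and then so is the other, since $\Lambda(p)=\Lambda(p')$. The case $p=p'$ is
included.

We now prove, by induction on $N$ and at fixed $t$, that $f_n>0$ for all admissible data.
For $N=0$ we have $f_n=1$. A linear change of the $L_k$ multiplies \eqref{tau} by a
positive constant, so we may take $B$ lower triangular. Then $L_1,\dots,L_{N-1}$ are
admissible, and their Pfaffian $f_n'$ is positive by the induction hypothesis. The
eigenvalues of $B$ are values of $\Lambda$ on the support, so $\lambda=B_{NN}$ has
$\Im\lambda>0$. We study the ratio $r_n=f_n/f'_n$.

\subsubsection*{Step 1: adding one functional}

Let $W$ be the span of all the $L_k,L_k^*$, and $W'$ the span of those with $k<N$. For
$u,v\in W$ write $(\Lambda u)[h]=u[\Lambda h]$ and
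\begin{gather*}
u(n)=u[e_n],\qquad\psi_j(u)=u[\chi_je_n],\qquad
\Omega_n(u,v)=u_pv_{p'}[K(p,p')e_n(p)e_n(p')],\\
Q(u,v)=\Omega_n(\Lambda u,v)-\Omega_n(u,\Lambda v).
\end{gather*}
The form $Q$ is symmetric. By \eqref{shift},
\begin{equation}\label{Om}
\Omega_{n\pm1}(u,v)=\Omega_n(u,v)+u(n\pm1)v(n)-u(n)v(n\pm1).
\end{equation}
For real elements $v=v^*$ and $z=z^*$, the relations \eqref{syl} read
\begin{align}
Q(v,z)&=R\big[v(n+1)z(n-1)+v(n-1)z(n+1)\big]
+2\sum_{j\ge1}\rho_j^2\Re\big[\psi_j(v)\psi_j(z)^*\big]-2v(n)z(n),\label{Q}\\
(\Lambda v)(n)&=R\big[v(n+1)+v(n-1)\big]+2\sum_{j\ge1}\rho_j^2\Re\psi_j(v).\label{lin}
\end{align}
Since $f_n'\neq0$, the form $\Omega_n$ is nondegenerate on $W'$. So there is a unique
$\zeta\in W'$ with $\Omega_n(z,\zeta)=z(n)$ for all $z\in W'$. It is real, and by
Sec.~2.2
\begin{equation}\label{zeta}
\zeta(n)=0,\qquad1-\zeta(n\pm1)=f'_{n\pm1}/f'_n>0 .
\end{equation}
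There is also a unique $u=u_n\in L_N+W'$ which is $\Omega_n$-orthogonal to $W'$. Using
$u,u^*$ as the last two basis vectors makes $\Omega_n$ block diagonal, so
$r_n=i\Omega_n(u,u^*)$. A Pfaffian is affine in a rank-two update such as \eqref{Om}, and
its cofactors linking the two blocks vanish. This gives
\begin{equation}\label{diff}
f'_{n\pm1}\,(r_{n\pm1}-r_n)=-2f_n'\,\Im\big[u(n\pm1)\,u(n)^*\big].
\end{equation}

\subsubsection*{Step 2: a maximum principle}

We claim that \emph{if $r_n\le0$ and $r_{n\pm1}\ge r_n$, then $u(n)=0$}. Suppose instead
that $u(n)\neq0$, and put $y=u/u(n)$ and $v=(y-y^*)/(2i)$. Then $v$ is real, $v(n)=0$, and
$v(n\pm1)\le0$ by \eqref{diff}. Since $\Lambda y-\lambda y\in W'$ and $y,y^*$ are
orthogonal to $W'$, we have $Q(y,y)=Q(y^*,y^*)=0$ and
\[
Q(v,v)=\tfrac12Q(y,y^*)=\frac{r_n\Im\lambda}{|u(n)|^2}\le0 .
\]
On the other hand, \eqref{Q} gives
\[
Q(v,v)=2Rv(n+1)v(n-1)+2\sum_{j\ge1}\rho_j^2|\psi_j(v)|^2,
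\]
in which every term is nonnegative. Hence $\psi_j(v)=0$ for all $j\ge1$.

Now $\Lambda v=(\lambda y-\lambda^*y^*)/(2i)+z$ with $z\in W'$, and
$z(n)=\Omega_n(\Lambda v,\zeta)=Q(v,\zeta)$. Thus
$\Im\lambda=(\Lambda v)(n)-Q(v,\zeta)$, and \eqref{Q}--\eqref{zeta} give
\[
\Im\lambda=R\big[v(n+1)f'_{n-1}+v(n-1)f'_{n+1}\big]/f_n'\le0 .
\]
This contradicts $\Im\lambda>0$ and proves the claim.

\subsubsection*{Step 3: the sign at infinity decides}

We claim that \emph{if $f_n\ge0$ for all large $|n|$, then $f_n>0$ for all $n$}. Otherwise
$r_n$ attains a minimum which is $\le0$. At a minimizer $u_n(n)=0$ by Step 2, and then
$r_{n\pm1}=r_n$ by \eqref{diff}. So every site is a minimizer, and $u_n(n)=0$ for all $n$.

Put $z=u_{n+1}-u_n\in W'$. For $z'\in W'$, Eq.~\eqref{Om} turns
$\Omega_{n+1}(u_{n+1},z')=0$ into $\Omega_n(z,z')=z(n)z'(n+1)$. Taking $z'=\zeta$ and using
\eqref{zeta} gives $z(n)=0$, and nondegeneracy then gives $z=0$. So $u_n=u$ does not
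depend on $n$, and $u[p^ne_0]=0$ for all $n$. By Hermite interpolation $u=0$. This
contradicts the linear independence of the $L_k,L_k^*$.

\subsubsection*{Step 4: generic data}

Call a number \emph{good} if it is not a critical value of $\Lambda$ and its preimages
have distinct moduli. Good numbers are dense. Indeed, if two local inverse branches of
$\Lambda$ had equal moduli on an open set, then $\Lambda(e^{i\theta}p)\equiv\Lambda(p)$ for
some $e^{i\theta}\ne1$. This is impossible because $\Lambda\sim Rp$ at infinity.

Suppose that $B$ has distinct good eigenvalues, and diagonalize it. Each $L_k$ is then a
combination of point values at preimages of the $k$-th eigenvalue. As $n\to+\infty$, the
sum \eqref{schur} has a unique dominant term. In it $p_k$ is the point of largest modulus
in the support of $L_k$, and $p_k'=p_k^*$. This term is positive, because the $p_k$ are
distinct and
\[
iK(p_k,p_k^*)=\frac{2\Im p_k}{1-|p_k|^2}>0,\qquad
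iK(p_k,p_l^*)\,iK(p_l,p_k^*)=|K(p_k,p_l^*)|^2>0 .
\]
The same holds as $n\to-\infty$, with the points of smallest modulus. By Step 3, $f_n>0$
for all $n$.

\subsubsection*{Step 5: arbitrary data}

Write $(L_1,\dots,L_N)^T[h]=\frac1{2\pi i}\oint\mathbf m(p)h(p)\,dp$, where $\mathbf m$ is
a rational vector with poles on the support. The contour consists of small circles in
$\cD$ around these poles, on which $\det(\Lambda(p)-B)\neq0$. Condition \eqref{inv} says
that $\mathbf y=(\Lambda-B)\mathbf m$ is holomorphic inside the circles. For $\tilde B$
close to $B$, the functionals
\[
h\mapsto\frac1{2\pi i}\oint(\Lambda(p)-\tilde B)^{-1}\mathbf y(p)h(p)\,dp
\]
are admissible with matrix $\tilde B$, and their Pfaffian tends to $f_n$ as
$\tilde B\to B$. Choosing $\tilde B$ as in Step 4 gives $f_n\ge0$ for all $n$, and Step 3
improves this to $f_n>0$. The induction is complete, and \eqref{H2} yields our main result.

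\begin{theorem}\label{T:reg}
For every $M$, every background with $R>0$ and all admissible functionals, $f_n(t)>0$ for
all $n\in\mathbb Z$ and $t\in\mathbb R$. Eqs.~\eqref{ansatz} and \eqref{tau} therefore
define a global solution of \eqref{IDM}, and
\[
1-\|\q_n(t)\|^2=R\,f_{n+1}f_{n-1}/f_n^2>0 .
\]
\end{theorem}

A linearly independent union of admissible families is admissible. The breathers and
rogue waves below can therefore be superposed without creating singularities.

\subsection{Akhmediev breathers}

Setting $g_n^{(j)}/f_n=1+\eta_n^{(j)}$ and linearizing \eqref{IDM} gives
\[
i\partial_t\eta^{(j)}_n+R\big(e^{ik_j}\eta^{(j)}_{n+1}+e^{-ik_j}\eta^{(j)}_{n-1}
-2\cos k_j\,\eta^{(j)}_n\big)=2\cos k_j\sum_l\rho_l^2\big(\eta_n^{(l)}+\eta_n^{(l)*}\big).
\]
Perturbations independent of $n$ do not grow exponentially. For $0<\kappa\le\pi/2$, solve
this equation and its conjugate for modes proportional to
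$e^{i(2\kappa n-4RSt\sin\kappa)}$. Eliminating the amplitudes shows that the unstable
modes correspond to the nonreal roots $S$ of
\begin{equation}\label{disp}
\Phi_\kappa(S):=\sum_j\frac{w_j}{D_j(S)}=R,\qquad
D_j(S)=\big(S-\sin(k_j-\kappa)\big)\big(S-\sin(k_j+\kappa)\big).
\end{equation}
For $M=2$ and $k_2=-k_1$ this is the quartic equation of \cite{CP26}, with $\Sigma=RS$.

Let $S$ be a root with $\Im S<0$. Conjugating \eqref{disp} shows that $S$ and $S^*$ are
the zeros of the real quadratic $z\mapsto\sum_jw_j|D_j(S)|^{-2}D_j(z)-R$. Since
$D_j(0)=s_j^2-\sin^2\kappa\le\cos^2\kappa$, their product satisfies
\[
|S|^2<\cos^2\kappa .
\]
Write $S=x(e^{-\tau+i\theta})$ with $\tau>0$ and $0<\theta<\pi$, so that
$|S|^2=\cos^2\theta+\sinh^2\tau$. Then $\kappa<\theta<\pi-\kappa$, and the points
\[
p=e^{-\tau+i(\theta+\kappa)},\qquad p'=e^{-\tau+i(\theta-\kappa)}
\]
lie in the upper half-disk. They satisfy $(x-s_j)(y-s_j)=D_j(S)$, hence \eqref{pair}. By
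\eqref{test}, the functional $h(p')+b\,h(p)$ is admissible. The resulting solution is
\eqref{one} with
\begin{equation}\label{AB}
E\propto e^{i(2\kappa n-4RSt\sin\kappa)},\qquad
\beta_j=\frac{S-\sin(k_j-\kappa)}{S-\sin(k_j+\kappa)},\qquad
\Gamma=1+\frac{\sin^2\kappa\,(\cos^2\kappa-|S|^2)}{(\Im S)^2}>1 .
\end{equation}
Any $N$ unstable modes whose $2N$ points are distinct give an admissible family. As
$t\to\pm\infty$ a single term dominates \eqref{schur}. So each $g_n^{(j)}/f_n$ tends to a
unimodular constant, exponentially fast and uniformly in $n$. The solution is periodic on
the lattice when all the $\kappa/\pi$ are rational.

\subsubsection*{Existence conditions}

Components with $w_j=0$ drop out of \eqref{F} and \eqref{disp}, and components with equal
$s_j$ can be merged by adding their $w_j$. This leaves $M'$ values
$s_1<\dots<s_{M'}$ in $(-1,1)$. They are proportional to the group velocities of the
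plane waves. If $M'\le1$, all the roots of \eqref{disp} are real.

Let $M'\ge2$. The function $F'=R-\Phi_0$ has $2M'$ zeros, counted with multiplicity. One
lies in each of the intervals $x<s_1$ and $x>s_{M'}$. On each gap $(s_j,s_{j+1})$ the
function $\Phi_0$ is strictly convex and tends to $+\infty$ at both ends. The gap thus
contains two zeros if $\min\Phi_0\le R$ there, and none otherwise. Therefore
\begin{equation}\label{gap}
F'\text{ has a nonreal zero}\iff
\min_{s_j<x<s_{j+1}}\ \sum_l\frac{w_l}{(x-s_l)^2}>R\quad\text{for some }j .
\end{equation}
In this case \eqref{disp} has a nonreal root for all small $\kappa$, by continuity.

Suppose that \eqref{gap} fails. Write $s_j=\sin\alpha_j$ with $|\alpha_j|<\pi/2$, and let
$\kappa_1=(\alpha_2-\alpha_1)/2$. For $0\le\kappa<\kappa_1$ all the $D_j$ are positive on
the interval $J_\kappa=\big(\sin(\alpha_1+\kappa),\sin(\alpha_2-\kappa)\big)$. The minimum
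of $\Phi_\kappa$ on $J_\kappa$ is continuous in $\kappa$. It is at most $R$ at $\kappa=0$,
and it tends to $+\infty$ as $\kappa\to\kappa_1$, when the interval closes. Let
$\kappa_*$ be the largest value at which it equals $R$. At $\kappa_*$, Eq.~\eqref{disp}
has a root inside the interval. For slightly larger $\kappa$ it has a nearby root, which
cannot be real. Thus for $M'\ge2$ there is always an open interval of unstable $\kappa$.

Finally, a spatially periodic perturbation obeys a finite-dimensional autonomous system.
If $M'\le1$ its linearization has purely imaginary spectrum, so no other solution
converges to the background exponentially. We conclude:

\begin{theorem}\label{T:AB}
Every unstable mode generates a regular Akhmediev breather \eqref{one}, \eqref{AB}. Any
$N$ unstable modes with distinct points generate a regular $N$-breather. Nontrivial
solutions which are periodic in $n$ and converge exponentially to the background as
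$t\to\pm\infty$, up to constant phases, exist if and only if there are two components with
$\cos k_j\cos k_l\ne0$ and $\sin k_j\ne\sin k_l$.
\end{theorem}

\subsection{Rational solutions}

By a \emph{rogue wave} we mean a regular solution for which, up to constant phases,
$g_n^{(j)}/f_n=P_j/P_0$ with polynomials $P_j(n,t)$ not all equal to $P_0$. We require
that $P_0$ is real, that its top-degree part vanishes in $\mathbb R^2$ only at the origin,
and that $\deg(P_j-P_0)<\deg P_0$.

Let $x_0$ be a zero of $F'$ of multiplicity $m-1\ge1$ with $\Im x_0<0$. Let $p_0$ be the
point of the upper half-disk with $x(p_0)=x_0$. By \eqref{test}, $p_0\in\cD$. Choose a
local coordinate $p(\epsilon)=p_0(1+\epsilon+\cdots)$ in which
$\Lambda(p(\epsilon))-\Lambda(p_0)$ is a constant multiple of $\epsilon^m$.

Take integers $0<\nu_1<\dots<\nu_N$ such that each $\nu_k-m$ is either negative or again
in the list. An example is $\nu_k=1+m(k-1)$. For arbitrary complex constants $b_r$, let
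\begin{equation}\label{Lrw}
L_k[h]=[\epsilon^{\nu_k}]\ \exp\Big(\sum_{r\geq1}b_r\epsilon^r\Big)\,h(p(\epsilon)),
\end{equation}
where $[\epsilon^\nu]$ extracts a Taylor coefficient. Multiplying $h$ by
$\Lambda-\Lambda(p_0)$ lowers $\nu_k$ by $m$. These functionals are therefore admissible,
and the solution is regular by Theorem~\ref{T:reg}.

To display its structure, define $X_r$ and $\vartheta_{jr}$ by
\[
\sum_{r\ge1}X_r\epsilon^r=\sum_{r\ge1}b_r\epsilon^r+\log\frac{e_n(p(\epsilon))}{e_n(p_0)},
\qquad\sum_{r\ge1}\vartheta_{jr}\epsilon^r=\log\frac{\chi_j(p(\epsilon))}{\chi_j(p_0)} .
\]
The $X_r$ are affine in $(n,t)$, and
\[
X_1=n-2Rx_0t+b_1,\qquad\vartheta_{j1}=-\frac{i\cos k_j}{x_0-s_j}.
\]
Substitute $p_k=p(\epsilon_k)$ and $p_k'=p^\#(\eta_k)$ in \eqref{schur}. The product of
the factors $K$ becomes a positive constant times $\Delta(\epsilon)\Delta(\eta)H$. Here
$\Delta(\epsilon)=\prod_{k<l}(\epsilon_l-\epsilon_k)$, and $H$ is analytic and symmetric in
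each set of variables. With $\bar\epsilon=\sum\epsilon_k$ and $\bar\eta=\sum\eta_k$,
\begin{equation}\label{H}
H=1+h_0\bar\epsilon+h_0^*\bar\eta+(|h_0|^2+\gamma)\,\bar\epsilon\,\bar\eta+\cdots,\qquad
\gamma=|p_0|^2\,\partial_p\partial_{p'}\log K(p_0,p_0^*)=\frac{1-|x_0|^2}{4(\Im x_0)^2}.
\end{equation}
Here $h_0$ is a constant, and the omitted terms have degree at least 2 in $\epsilon$ or
in $\eta$. The argument which gave $|S|<\cos\kappa$ applies at $\kappa=0$, so $|x_0|<1$
and $\gamma>0$. Up to a constant phase, we obtain
\begin{gather}
\frac{g_n^{(j)}}{f_n}=\frac{T(X+\vartheta_j,\,X^*-\vartheta_j^*)}{T(X,X^*)},\label{RW}\\
T(X,Y)=\Big[\prod_k\epsilon_k^{\nu_k}\eta_k^{\nu_k}\Big]\ \Delta(\epsilon)\Delta(\eta)\,H\,
\exp\sum_{k,r}\big(X_r\epsilon_k^r+Y_r\eta_k^r\big).\nonumber
\end{gather}
For $N=\nu_1=1$, with $Z=X_1+h_0$, this is the fundamental rogue wave
\begin{equation}\label{first}
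G_j(Z)=\frac{(Z+\vartheta_{j1})(Z^*-\vartheta_{j1}^*)+\gamma}{|Z|^2+\gamma},
\end{equation}
which was found in \cite{CP26} for two counter-propagating waves.

Give $X_r$ and $Y_r$ the weight $r$, and define $S_l(X)$ by
$\sum_lS_l\epsilon^l=\exp\sum_rX_r\epsilon^r$. The constant term of $H$ contributes
$\Theta(X)\Theta(Y)$ to $T$, where
\[
\Theta(X)=\det\big(S_{\nu_k-l+1}(X)\big)_{k,l=1}^N\quad\text{has weight}\quad
d=\sum_k(\nu_k-k+1).
\]
The coefficient of $X_1^d$ in $\Theta$ is $\prod_{k<l}(\nu_l-\nu_k)/\prod_k\nu_k!\ne0$. A
monomial of $H$ of bidegree $(d_1,d_2)$ contributes weight $d-d_1$ in $X$ and $d-d_2$ in
$Y$. So the numerator and denominator of \eqref{RW} have the same top-degree part in
$(n,t)$, a positive multiple of $|n-2Rx_0t|^{2d}$. Since $x_0$ is not real, \eqref{RW} is
a rogue wave. By \eqref{H2},
\[
\|\q_n\|^2-\sum_j\rho_j^2\sim\frac{2dR}{n^2},\qquad n\to\pm\infty ,
\]
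so solutions with different $d$ are different.

The same critical point also produces KM breathers. Take $p=p(\epsilon)$ and
$p'=p(e^{2\pi i/m}\epsilon)$. The function $(1/p-p)-(1/p'-p')$ has a simple zero at
$\epsilon=0$, so it takes every small nonzero imaginary value. For such $\epsilon$ we have
$|p|\neq|p'|$, because $\Re(1/p-p)$ is injective on each upper semicircle of radius less
than 1. Then \eqref{one} is periodic in $t$ and exponentially localized in $n$. By
Theorem~\ref{T:reg} it is regular wherever its center is placed.

\subsubsection*{Existence conditions}

Conversely, suppose that a rogue wave exists, not necessarily of Pfaffian form. The
equation for $P_j/P_0$ is a rational identity, so it holds for all real $n$. For large
$n^2+t^2$ write $\log(P_j/P_0)=\xi_j+i\varphi_j$ and $v_j=\partial_n\varphi_j$. These
functions have expansions, which may be differentiated termwise, in homogeneous functions
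of negative degree that are smooth away from the origin. The vector $(\xi,v)$ is not
identically zero, since otherwise $P_j=P_0$ for all $j$. Let $U=(\xi^0,v^0)\ne0$ be its
leading term.

With $\delta_\pm\xi=\xi(n\pm1,t)-\xi(n,t)$, Eq.~\eqref{IDM} reads
\[
i\partial_t\xi_j-\partial_t\varphi_j-2R\cos k_j+\Big(1-\sum_l\rho_l^2e^{2\xi_l}\Big)
\sum_\pm e^{\delta_\pm\xi_j+i(\pm k_j+\delta_\pm\varphi_j)}=0 ,
\]
where $\delta_\pm\varphi_j=\pm v_j+\frac12\partial_nv_j+\cdots$. Take the imaginary part,
and the $n$-derivative of the real part. Their leading homogeneous terms give
\begin{align*}
\partial_t\xi_j^0+2Rs_j\,\partial_n\xi_j^0+R\cos k_j\,\partial_nv_j^0&=0,\\
\partial_tv_j^0+2Rs_j\,\partial_nv_j^0+4\cos k_j\sum_l\rho_l^2\,\partial_n\xi_l^0&=0 .
\end{align*}
This system has the form $\partial_tU+\mathcal A\,\partial_nU=0$ with a real matrix
$\mathcal A$. If $2Rx$ is a nonreal eigenvalue of $\mathcal A$, its eigenvector satisfies
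$R(x-s_j)^2\xi_j=\cos^2k_j\sum_l\rho_l^2\xi_l$ with $\sum_l\rho_l^2\xi_l\neq0$. Hence
$F'(x)=0$.

So if $F'$ has no nonreal zero, $\mathcal A$ is upper triangular in some real basis. The
last component of $U$ is then constant along parallel lines that miss the origin. It
decays at infinity, so it vanishes. Repeating the argument for the other components gives
$U=0$, a contradiction.

For $M=2$ the minimum in \eqref{gap} equals $(w_1^{1/3}+w_2^{1/3})^3/(s_1-s_2)^2$. We have
thus proved:

\begin{theorem}\label{T:RW}
A background supports a rogue wave if and only if condition \eqref{gap} holds. In that
case it supports the rogue waves \eqref{RW} of every order $N$, and these satisfy
$\|\q_n(t)\|<1$ for all values of the parameters $b_r$. For $M=2$ the condition is
$\cos k_1\cos k_2\ne0$ and
\[
0<(1-\rho_1^2-\rho_2^2)(\sin k_1-\sin k_2)^2<
\big(|\rho_1\cos k_1|^{2/3}+|\rho_2\cos k_2|^{2/3}\big)^3 .
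\]
\end{theorem}

For $k_1=-k_2=k_0$ this reduces to \eqref{counter}. It is the lattice counterpart of the
condition found in \cite{Baronio14}.

\subsubsection*{Rogue wave patterns}

We adapt the large-parameter analysis of Yang and Yang \cite{YY21}. Let $m=2$, which is
always the case for $M=2$, and let $\nu_k=2k-1$, so that $d=N(N+1)/2$. Then $\Theta$ does
not depend on the even variables $X_{2r}$, because differentiating a row with respect to
$X_{2r}$ gives another row or zero. Take $b_1=b_{2r}=0$ and
$b_{2r+1}=\ell^{2r+1}\hat b_{2r+1}$ for $r\ge1$, with $\ell\to\infty$. Define the
Adler-Moser polynomial
\[
\Pi(z)=\Theta(X_1=z,\ X_3=\hat b_3,\ X_5=\hat b_5,\dots).
\]
For $(n,t)=O(\ell)$ we have $X_r=b_r+O(\ell)$ when $r\ge2$. Counting weights gives
$T=\ell^{2d}\big(|\Pi(X_1/\ell)|^2+O(1/\ell)\big)$ for both the numerator and the
denominator of \eqref{RW}.

Now let $X_1=\ell z_0+Z'$, where $z_0$ is a simple zero of $\Pi$ and $Z'$ is bounded. Then
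\[
\Theta=\ell^{d-1}\Pi'(z_0)Z'+O(\ell^{d-2}),\qquad
\partial_{X_1}\Theta=\ell^{d-1}\Pi'(z_0)+O(\ell^{d-2}).
\]
In \eqref{RW}, multiplication by $\bar\epsilon$ acts as $\partial_{X_1}$, and
multiplication by $\bar\eta$ acts as $\partial_{Y_1}$. Each term omitted in \eqref{H}
contributes a factor $O(\ell^{d-2})$ times a factor $O(\ell^{d-1})$. Hence
\[
T(X,X^*)=\ell^{2d-2}|\Pi'(z_0)|^2\big(|Z'+h_0|^2+\gamma+O(1/\ell)\big).
\]
The numerator has the same expansion, with $Z'$ shifted by $\vartheta_{j1}$ and $Z'^*$ by
$-\vartheta_{j1}^*$. Since $\gamma>0$, we obtain:

\begin{theorem}\label{T:pat}
Let $X_1=n-2Rx_0t$ and $\ell\to\infty$. If $X_1/\ell$ stays in a compact set free of zeros
of $\Pi$, the ratio \eqref{RW} is $1+O(1/\ell)$. If $z_0$ is a simple zero of $\Pi$ and
$X_1-\ell z_0$ stays bounded, it is $G_j(X_1-\ell z_0+h_0)+O(1/\ell)$, with $G_j$ given by
\eqref{first}.
\end{theorem}

If only $\hat b_3$ is nonzero, $\Pi$ is a rescaled Yablonskii-Vorob'ev polynomial
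\cite{KO96}, all of whose zeros are simple \cite{FOU00}. The rogue wave of order $N$ then
splits into $N(N+1)/2$ fundamental ones.

\section{Conclusions}

The breathers and rogue waves of the defocusing IDM system on a small plane-wave
background are governed by the rational function $F$. Pairs of points of $\cD$ at which
it takes the same value give breathers, and its nonreal critical points give rogue waves
of every order. All these solutions, and all their superpositions, stay in the unit ball.
The conditions under which Akhmediev breathers and rogue waves exist are explicit, and
they are necessary as well as sufficient. In the scalar case, staggered KM breathers
remove the restriction on the width.

Two questions raised in \cite{CP26} are not addressed here: the stability of these
solutions, and vector rogue waves on periodic backgrounds. We have also not shown that
every rogue wave is of Pfaffian form. Settling this would probably require an inverse
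scattering theory for \eqref{IDM} with nonzero boundary conditions.

\begin{thebibliography}{99}\small
\bibitem{AL} M.J. Ablowitz and J.F. Ladik, J. Math. Phys. 17 (1976) 1011.
\bibitem{AOT99} M.J. Ablowitz, Y. Ohta and A.D. Trubatch, Phys. Lett. A 253 (1999) 287.
\bibitem{TUW99} T. Tsuchida, H. Ujino and M. Wadati, J. Phys. A 32 (1999) 2239.
\bibitem{AASC10} A. Ankiewicz, N. Akhmediev and J.M. Soto-Crespo, Phys. Rev. E 82 (2010)
026602.
\bibitem{OY14} Y. Ohta and J. Yang, J. Phys. A 47 (2014) 255201.
\bibitem{WM25} E.C. Boadi, E.G. Charalampidis, P.G. Kevrekidis, N.J. Ossi and B. Prinari,
Wave Motion 134 (2025) 103496.
\bibitem{ABP07} M.J. Ablowitz, G. Biondini and B. Prinari, Inverse Problems 23 (2007) 1711.
\bibitem{Ohta09} Y. Ohta, Stud. Appl. Math. 122 (2009) 427.
\bibitem{FO17} B.-F. Feng and Y. Ohta, SIGMA 13 (2017) 071.
\bibitem{Ank13} A. Ankiewicz et al., J. Opt. 15 (2013) 064008.
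\bibitem{LCP26} U. Le, A. Chernyavsky and B. Prinari, arXiv:2605.24333 (2026).
\bibitem{WYM16} X.-Y. Wen, Z. Yan and B.A. Malomed, Chaos 26 (2016) 123110.
\bibitem{DMKM88} B.A. Dubrovin, T.M. Malanyuk, I.M. Krichever and V.G. Makhankov,
Sov. J. Part. Nucl. 19 (1988) 252.
\bibitem{FMMW00} M.G. Forest, D.W. McLaughlin, D.J. Muraki and O.C. Wright,
J. Nonlinear Sci. 10 (2000) 291.
\bibitem{AB26} J. Adriazola and G. Biondini, arXiv:2609.26669 (2026).
\bibitem{Baronio14} F. Baronio et al., Phys. Rev. Lett. 113 (2014) 034101.
\bibitem{LZ17} L. Ling and L.-C. Zhao, arXiv:1704.00404 (2017).
\bibitem{QLZ22} Y.-H. Qin, L. Ling and L.-C. Zhao, arXiv:2212.07734 (2022).
\bibitem{CP26} F. Coppini and B. Prinari, \emph{Novel periodic solutions and rogue waves of
the defocusing scalar and coupled Ablowitz-Ladik systems on a nonzero background},
arXiv:2606.05123 (2026).
\bibitem{Schur} I. Schur, J. Reine Angew. Math. 139 (1911) 155.
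\bibitem{YY21} B. Yang and J. Yang, Physica D 419 (2021) 132850.
\bibitem{KO96} K. Kajiwara and Y. Ohta, J. Math. Phys. 37 (1996) 4693.
\bibitem{FOU00} S. Fukutani, K. Okamoto and H. Umemura, Nagoya Math. J. 159 (2000) 179.
\end{thebibliography}

\end{document}
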